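\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}
\newtheorem{observation}[thm]{Observation}
\newtheorem{ex}[thm]{Example}

\newcommand{\Span}{\mathsf{Span}}
\newcommand{\Orb}{\mathsf{Orb}}
\newcommand{\Env}{\mathsf{Env}}
\newcommand{\Ent}{\mathsf{Ent}}
\newcommand{\Sing}{\mathsf{Sing}}
\newcommand{\Nest}{\mathsf{Nest}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Isv}{\mathsf{Map}^{\mathrm{isv}}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Alg}{\mathsf{Alg}}
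\newcommand{\CAlg}{\mathsf{CAlg}}
\newcommand{\CMon}{\mathsf{CMon}}
\newcommand{\Cat}{\mathsf{Cat}_{\infty}}
\newcommand{\Opd}{\mathsf{Opd}_{G,\infty}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\xF}{\mathbb{F}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fb}{\mathfrak{b}}

\title{Little Disks and Isovariant Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a universal property of the little disks $G$-$\infty$-operad $\bE_V$ of a representation $V$ of a finite group: an $\bE_V$-structure on a commutative algebra is a system of norm maps parametrized by the entrance paths of $V/G$. We deduce that the space of maps from $\bE_V$ to $\bE_{W\oplus\bR^\infty}$ is the space of isovariant maps from $V$ to $W$. The isovariant homotopy theory of representations therefore embeds fully faithfully in $G$-$\infty$-operads. Each such map is already defined after adding $2\dim V$ trivial summands to $W$. As consequences, we obtain a Borsuk--Ulam theorem for little disks operads, with a converse for abelian $p$-groups, and we show that $\bE_V$ is not determined by the representation sphere $S^V$.
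\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a finite group. The $G$-$\infty$-operads of Nardin and Shah \cite{NS} record which norm maps an equivariant algebra has, and how coherent they are. Barkan, Haugseng and Steinebrunner \cite{BHS} identified them with fibrous patterns over the $(2,1)$-category $\Span(\xF_G)$ of spans of finite $G$-sets, and embedded them into $G$-symmetric monoidal $\infty$-categories over $\underline{\xF}_G$ by means of envelopes.

The basic examples are the little disks operads $\bE_V$ of orthogonal representations $V$, which act on $V$-fold loop spaces \cite{GM}. If we replace $V$ by a universe, we get an $N_\infty$-operad. This is determined by a finite combinatorial object, its transfer system, and there is at most one map between two such operads \cite{BH,Rubin,Aitken}. For finite-dimensional $V$ the spaces of norms have interesting homotopy types, and no such description is available. Two basic questions are then the following:
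\begin{itemize}
\item What are the maps $\bE_V\to\bE_W$, beyond those induced by linear embeddings? That is, in which ways is an $\bE_W$-algebra an $\bE_V$-algebra?
\item How much of the representation $V$ does the operad $\bE_V$ remember?
\end{itemize}
Our goal in this paper is to answer both questions up to trivial summands, for all $G$, $V$ and $W$.

\subsubsection*{Isovariant maps}
The answer is a classical notion from the theory of transformation groups. An equivariant map $f$ is \emph{isovariant} if it preserves isotropy groups, so that $G_{f(x)}=G_x$ for all $x$. We write $\Isv_G(V,W)$ for the space of continuous isovariant maps from $V$ to $W$, and $\bR^\infty$ for the sum of countably many trivial representations.

\begin{thmA}\label{thm:A}
For all finite-dimensional representations $V$ and $W$ of $G$ there are equivalences
\[
\Map_{\Opd}(\bE_V,\bE_{W\oplus\bR^\infty})\simeq
\Map_{\Opd}(\bE_{V\oplus\bR^\infty},\bE_{W\oplus\bR^\infty})\simeq
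\Isv_G(V,W).
\]
Moreover, $V\mapsto\bE_{V\oplus\bR^\infty}$ extends to a fully faithful functor from the $\infty$-category of representations and isovariant maps to $\Opd$.
\end{thmA}

In particular, $\bE_{V\oplus\bR^\infty}$ and $\bE_{W\oplus\bR^\infty}$ are equivalent if and only if $V$ and $W$ are isovariantly homotopy equivalent. This is stronger than asking for $S^V\simeq S^W$. In \S\ref{sec:dihedral} we give two representations of the dihedral group of order $10$ that have the same loop space functors but inequivalent little disks operads.

\subsubsection*{A universal property}
We deduce Theorem~\ref{thm:A} from a description of the maps out of $\bE_V$. Call a $G$-$\infty$-operad $\cP\to\Span(\xF_G)$ \emph{semiadditive} if the $\infty$-category $\cP$ is semiadditive. Examples include the $N_\infty$-operads, the operads $\bE_{W\oplus\bR^\infty}$, and the commutative algebras in any $G$-symmetric monoidal $\infty$-category. Let $\cP^{\orb}$ denote the part of $\cP$ that lies over the orbit category $\Orb_G$, included as forward maps. Its morphisms are the operations indexed by a single orbit, which we think of as maps $N_K^HA\to B$. We call such a map a \emph{norm} if the induced map $A\to\Res^H_KB$ is an equivalence.

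The slice of $\bE_V^{\orb}$ over $G/G$ is the $\infty$-category $\Ent(V)$ of entrance paths in the stratified orbifold $V/G$. An object is an orbit of points in $V$, and a morphism is a path along which the isotropy group can only grow.

\begin{thmA}\label{thm:B}
Let $\cP$ be a semiadditive $G$-$\infty$-operad. Then restriction is a fully faithful functor
\[
\Alg_{\bE_V}(\cP)\hookrightarrow\Fun_{/\Orb_G}(\Ent(V),\cP^{\orb}),
\]
whose image consists of the functors that take every morphism to a norm.
\end{thmA}

An algebra a priori involves operations indexed by all finite $H$-sets for all $H\le G$, compatibly with restriction and the double coset formula. Theorem~\ref{thm:B} says that all of this is freely determined by a diagram indexed by $V/G$.

\begin{corA}\label{cor:C}
Let $\cC$ be a $G$-symmetric monoidal $\infty$-category, such as genuine $G$-spectra. An $\bE_{V\oplus\bR^\infty}$-algebra in $\cC$ is the same as a section over $\Ent(V)$ that assigns to each point $x\in V$ a commutative algebra $A_x$ in $\cC(G/G_x)$, and to each entrance path from $x$ to $y$ a norm $N_{G_x}^{G_y}A_x\to A_y$ of commutative algebras.
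\end{corA}

For example, if $G$ acts on $V$ as a reflection group, then such an algebra is just a commutative cube of norms indexed by the standard parabolic subgroups (Corollary~\ref{cor:reflection}).

\subsubsection*{Finite-dimensional targets}
A map from $\bE_V$ to $\bE_{W\oplus\bR^\infty}$ involves all arities, so there is no formal reason for it to factor through a finite stage. Nevertheless it always does.

\begin{thmA}\label{thm:D}
\leavevmode
\begin{enumerate}
\item Every injective continuous equivariant map $V\to W$ induces a map $\bE_V\to\bE_W$.
\item If $N\ge2\dim V$, then every map $\bE_V\to\bE_{W\oplus\bR^\infty}$ factors up to homotopy through $\bE_{W\oplus\bR^N}$.
\item If $\dim W^G\ge2\dim V$, then there is a map $\bE_V\to\bE_W$ if and only if there is an isovariant map $V\to W$.
\end{enumerate}
\end{thmA}

The existence of isovariant maps between representations is the subject of the isovariant Borsuk--Ulam theorem of Wasserman \cite{Wasserman} and its converse due to Nagasaki \cite{Nagasaki}. These now become statements about multiplicative structures.

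\begin{corA}\label{cor:E}
If there is a map $\bE_V\to\bE_W$, then
\[
\dim V^K-\dim V^H\le\dim W^K-\dim W^H
\]
for all $K\trianglelefteq H\le G$ with $H/K$ solvable. If $G$ is an abelian $p$-group and $\dim W^G\ge2\dim V$, then these inequalities are also sufficient.
\end{corA}

We do not compute the whole space $\Map(\bE_V,\bE_W)$ for finite-dimensional $W$. That is a difficult problem already when $G$ is trivial.

\subsubsection*{Earlier work}
The $G$-$\infty$-operad $\bE_V$ was constructed by Bonventre \cite{Bonventre} and Horev \cite{Horev}, and the relation between semiadditivity and $N_\infty$-operads has been studied by Stewart \cite{Stewart2}. We are not aware of an earlier link between $G$-$\infty$-operads and isovariant maps.

Several steps in our argument have known models. For trivial $G$, Theorem~\ref{thm:B} reduces to Lurie's description of algebras in a cocartesian $\infty$-operad \cite[Proposition 2.4.3.9]{HA}, and Theorem~\ref{thm:D}(1) follows from the work of Boavida de Brito and Weiss on configuration categories \cite{BW}. Our discrete models for $\bE_V$ are equivariant versions of \cite[Theorem 5.4.5.15]{HA}. They rely on Mazel-Gee's localization theorem \cite{MG}, which Arakawa, Carmona and Pratali \cite{ACP} have extended to $\infty$-operads; here we use the envelopes of \cite{BHS} instead. Finally, Proposition~\ref{propn:elmendorf} is a form of Yeakel's isovariant Elmendorf theorem \cite{Yeakel} (see also \cite{KY}), which we prove directly in the case we need.

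\subsubsection*{Organization}
In \S\ref{sec:operads} we discuss semiadditive $G$-$\infty$-operads and localizations. We prove Theorem~\ref{thm:B} and Corollary~\ref{cor:C} in \S\ref{sec:universal}, where the key step is Proposition~\ref{propn:free}. In \S\ref{sec:isovariant} we identify $\Ent(V)$ with the isovariant homotopy type of $V$ and deduce Theorem~\ref{thm:A}. We prove Theorem~\ref{thm:D} and Corollary~\ref{cor:E} in \S\ref{sec:applications}, where we also work out some examples.

\section{Semiadditive $G$-operads}\label{sec:operads}

We begin in \S\ref{sec:recollections} by recalling what we need from \cite{BHS}. We then give two applications of envelopes. In \S\ref{sec:semiadditive} we show that a map into a semiadditive operad only depends on the operations indexed by orbits, and in \S\ref{sec:localization} we give a criterion for a map to be a localization.

\subsection{Recollections}\label{sec:recollections}

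We write \emph{$G$-operad} for a fibrous $\Span(\xF_G)$-pattern, and $\Map$ for mapping spaces in their $\infty$-category $\Opd$. By \cite[Proposition 4.1.7]{BHS}, a $G$-operad is a functor $\cO\to\Span(\xF_G)$ such that:
\begin{itemize}
\item backward maps have cocartesian lifts, called \emph{inert} morphisms;
\item the fiber over $S$ is the product of the fibers over the orbits of $S$;
\item the inert morphisms from an object to its restrictions to these orbits exhibit it as a product in $\cO$.
\end{itemize}
Maps of $G$-operads are functors over $\Span(\xF_G)$ that preserve inert morphisms; they therefore preserve finite products.

\begin{notation}
We write $\cO^{\act}\to\xF_G$ and $\cO^{\orb}\to\Orb_G$ for the pullbacks of $\cO$ to the forward maps and to the forward maps between orbits. A morphism is \emph{unary} if it lies over an isomorphism. For a $G$-space $Y$ and subgroups $K\le H\le G$ we let $Y_H^{(K)}$ be the subspace of points $y$ with $H_y=K$, and we put $Y^{(K)}:=Y_G^{(K)}$. Representations are real, orthogonal and finite-dimensional, and $B(V)$ is the open unit ball in $V$.
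\end{notation}

A $G$-symmetric monoidal $\infty$-category is a product-preserving functor $\Span(\xF_G)\to\Cat$. By \cite[Theorem C]{BHS}, the forgetful functor from these to $G$-operads has a left adjoint $\Env$, given by
\[
\Env(\cO)(T)=\cO^{\act}\times_{\xF_G}(\xF_G)_{/T}.
\]
It is fully faithful as a functor to the slice over $\underline{\xF}_G:=\Env(\Span(\xF_G))$, so that we have a fiber sequence
\begin{equation}\label{eq:env}
\Map(\cO,\cP)\longrightarrow\Map(\Env\,\cO,\Env\,\cP)\longrightarrow\Map(\Env\,\cO,\underline{\xF}_G).
\end{equation}
Moreover, $\Env\,\cO\to\underline{\xF}_G$ is \emph{equifibered}: its naturality squares at forward maps are cartesian.

Since $\Span(\xF_G)$ is semiadditive, product-preserving functors to $\Cat$ lift uniquely to $\CMon(\Cat)$ \cite{GGN}. The resulting tensor product on $\Env(\cO)(T)$ takes $X$ and $X'$ to their product in $\cO$.

\begin{construction}\label{constr:nerve}
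A coloured topological operad $O$ with an action of $G$ has an associated $G$-operad, functorially in $O$; see \cite{Bonventre}, \cite[\S3.9]{Horev} and \cite[\S2.7]{Stewart1}. Its objects are finite $G$-sets $S$ with an equivariant colouring $c$. The space of morphisms $(S,c)\to(T,d)$ over a span $S\leftarrow U\to T$ is
\[
\Big(\prod_{t\in T}O\big(c|_{U_t};d(t)\big)\Big)^G,
\]
and composition is induced by that of $O$.

Applied to the operad of disjoint open balls in $B(V)$, this gives $\bE_V$. Taking centres identifies the space of operations in $\bE_V$ over $G/K\to G/H$ with $V_H^{(K)}$, up to homotopy. We define $\bE_{V\oplus\bR^\infty}$ using the union of the operads for $V\oplus\bR^N$.
\end{construction}

\subsection{Semiadditivity}\label{sec:semiadditive}

\begin{defn}
A $G$-operad $\cO$ is \emph{unital} if the object over $\varnothing$, which is terminal, is also initial. It is \emph{reduced} if in addition all fibers of $\cO\to\Span(\xF_G)$ are contractible. It is \emph{semiadditive} if the $\infty$-category $\cO$ is semiadditive.
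\end{defn}

In a unital $G$-operad we have canonical active maps $X\to X\times X'\leftarrow X'$, and composing with them inserts units into an operation. Thus a unital $G$-operad is semiadditive precisely when an operation of arity $U\amalg U'$ is the same as a pair of operations of arities $U$ and $U'$. In that case the tensor product on each $\Env(\cO)(T)$ is the coproduct.

\begin{ex}\label{ex:semiadditive}
The operad $\bE_V$ is reduced, and $\bE_{V\oplus\bR^\infty}$ is reduced and semiadditive. Indeed, in a space of equivariant configurations in $V\oplus\bR^N$, the condition that two different orbits do not meet only removes finitely many linear subspaces of codimension at least $N$. The map $\bE_V\to\bE_{V\oplus\bR^\infty}$ is an equivalence on $(-)^{\orb}$.

A $G$-symmetric monoidal $\infty$-category is semiadditive as a $G$-operad if its tensor products are coproducts. This holds for $\CAlg(\cC)\colon T\mapsto\CAlg(\cC(T))$ for any $\cC$, by \cite[Proposition 3.2.4.7]{HA}.
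\end{ex}

\begin{lemma}\label{lem:orbits}
Let $\cO\to\cO'$ be a map of unital $G$-operads such that $\cO^{\orb}\to\cO'^{\orb}$ is an equivalence. Then $\Map(\cO',\cP)\to\Map(\cO,\cP)$ is an equivalence for every semiadditive $\cP$.
\end{lemma}
\begin{proof}
Consider the symmetric monoidal functors
\[
\Env(\cO)(T)\longrightarrow(\xF_G)_{/T}\longrightarrow\xF,
\]
where the second takes a $G$-set to its set of orbits. For both, the square formed with the binary tensor products is cartesian; for the first this is equifiberedness at the fold map $T\amalg T\to T$. By \cite[Corollary D]{BHS}, it follows that $\Env(\cO)(T)$ is the envelope of an ordinary $\infty$-operad. This is unital, and its underlying $\infty$-category is the fiber over the one-point set, namely $\cO^{\orb}\times_{\Orb_G}(\Orb_G)_{/T}$.

By \cite[Propositions 2.2.4.9 and 2.4.3.9]{HA}, symmetric monoidal functors from the envelope of a unital $\infty$-operad to a cocartesian symmetric monoidal $\infty$-category are the same as functors on the underlying $\infty$-category. Hence $\Env(\cO)(T)\to\Env(\cO')(T)$ induces an equivalence on maps to $\Env(\cP)(T')$ and to $\underline{\xF}_G(T')$, for all $T$ and $T'$. Spaces of natural transformations are ends of such mapping spaces, so the claim follows from \eqref{eq:env}.
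\end{proof}

\begin{defn}\label{defn:norm}
Let $\cO$ be unital and let $\alpha\colon X\to Y$ be a morphism in $\cO^{\orb}$ over $f\colon O\to O'$. The composite of $\alpha$ with the inert morphism $Y\to f^*Y$ has an inert--active factorization $X\to X_1\to f^*Y$, where $X_1$ lies over $O\times_{O'}O$. Splitting off the diagonal gives $X_1\simeq X\times X'$, and we define a unary morphism
\[
\delta(\alpha)\colon X\longrightarrow X\times X'\longrightarrow f^*Y.
\]
We say that $\alpha$ is a \emph{norm} if $\delta(\alpha)$ is an equivalence. A functor to $\cO^{\orb}$ is \emph{locally constant} if it takes every morphism to a norm.
\end{defn}

\begin{observation}\label{obs:norm}
Maps of unital $G$-operads commute with $\delta$. A unary morphism is a norm if and only if it is an equivalence, and if $\cO$ is reduced then every morphism of $\cO^{\orb}$ is a norm. For a map $\alpha\colon N_K^HA\to B$ in $\CAlg(\cC)$, the morphism $\delta(\alpha)$ is the composite $A\to\Res_K^HN_K^HA\to\Res^H_KB$, where the first map includes the tensor factor indexed by the trivial double coset.
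\end{observation}

\begin{defn}
For a reduced $G$-operad $\cO$, we let $\Ent(\cO)\to\Orb_G$ be the slice of $\cO^{\orb}$ over the unique object above $G/G$. We put $\Ent(V):=\Ent(\bE_V)$.
\end{defn}

\subsection{Localizations}\label{sec:localization}

For a functor $\cK\to\cB$ and $\sigma\colon[n]\to\cB$, let $\cK(\sigma)$ denote the $\infty$-category of lifts of $\sigma$ to $\cK$. Let $\cK(\sigma;y)$ be the fiber at $y$ of evaluation at the last vertex. If $\cK\to\cB$ is conservative, then these are $\infty$-groupoids.

\begin{lemma}\label{lem:criterion}
Let $\phi\colon\cK\to\cL$ be a functor over $\cB$, with $\cL\to\cB$ conservative. Suppose that
\begin{enumerate}
\item[(i)] $|\cK(\sigma)|\to\cL(\sigma)$ is an equivalence whenever $n=0$,
\item[(ii)] $|\cK(\sigma;y)|\to\cL(\sigma;\phi y)$ is an equivalence whenever $n=1$.
\end{enumerate}
Then both maps are equivalences for all $n$.
\end{lemma}
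\begin{proof}
The realization of the total $\infty$-category of a cocartesian fibration is the colimit of the realizations of its fibers. So if a cocartesian fibration maps to a map of $\infty$-groupoids, and this gives equivalences on the realizations of the base and of all fibers, then it also does so on the total $\infty$-category.

Evaluation at the last vertex $\cK(\sigma)\to\cK_{\sigma(n)}$ is a cocartesian fibration. Hence so is the restriction $\cK(\sigma;y)\to\cK(\sigma|_{\{n-1,n\}};y)$, which is a base change of this functor for $\sigma|_{[n-1]}$ and has fibers $\cK(\sigma|_{[n-1]};y')$. The claim for $\cK(\sigma;y)$ now follows from (ii) by induction on $n$, and the claim for $\cK(\sigma)$ then follows from (i).
\end{proof}

\begin{propn}\label{propn:localization}
Let $\cD\to\cO$ be a map of $G$-operads with $\cO$ reduced, and suppose that $\cD^{\act}\to\cO^{\act}$ satisfies \textup{(i)} and \textup{(ii)} over $\xF_G$.
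\begin{enumerate}
\item For every $G$-operad $\cP$, the map $\Map(\cO,\cP)\to\Map(\cD,\cP)$ is the inclusion of the components of those maps that invert all unary morphisms.
\item For $y\in\cD$ over $G/G$, the functor $(\cD^{\orb})_{/y}\to\Ent(\cO)$ is the localization at the unary morphisms, and every morphism of $\Ent(\cO)$ is equivalent to one in its image.
\end{enumerate}
\end{propn}
\begin{proof}
Mazel-Gee's theorem \cite[Theorem 3.8]{MG} says that a localization $\cK[\mathcal{W}^{-1}]$ is the $\infty$-category associated to the simplicial space $[n]\mapsto|\Fun([n],\cK)^{\mathcal W}|$, where we keep only the natural transformations with components in $\mathcal W$. If $\mathcal W$ consists of the morphisms inverted by $\cK\to\cB$, then this simplicial space lies over the nerve of $\cB$, with fibers $|\cK(\sigma)|$. So $\cK\to\cL$ is the localization at $\mathcal W$ as soon as $|\cK(\sigma)|\simeq\cL(\sigma)$ for all $\sigma$.

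By Lemma~\ref{lem:criterion} this applies to $\Env(\cD)(T)\to\Env(\cO)(T)$ over $(\xF_G)_{/T}$, for every $T$. A natural transformation out of $\Env\,\cO$ is therefore the same as one out of $\Env\,\cD$ whose components invert the unary morphisms. Now (1) follows from \eqref{eq:env}.

For (2), let $\sigma^\triangleright$ denote the chain obtained from $\sigma\colon[n]\to\Orb_G$ by appending $G/G$. The lifts of $\sigma$ to $(\cD^{\orb})_{/y}$ form the $\infty$-category $\cD^{\act}(\sigma^\triangleright;y)$, so Lemma~\ref{lem:criterion} applies again. The last claim is surjectivity on $\pi_0$ for $n=1$.
\end{proof}

\section{The universal property of little disks}\label{sec:universal}

In \S\ref{sec:balls} we present $\bE_V$ as a localization of discrete operads of balls. In \S\ref{sec:free} we show that, for maps into semiadditive targets, one such operad is freely generated by an ordinary category over $\Orb_G$. We combine these results in \S\ref{sec:proofB}.

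\subsection{Discrete models}\label{sec:balls}

\begin{defn}\label{defn:ballsystem}
A \emph{ball system} for $V$ is a $G$-poset $\fb$ with an invariant symmetric relation $\perp$ and an equivariant order-preserving map $b\mapsto B_b$ to the open balls contained in $B(V)$, such that:
\begin{enumerate}
\item[(a)] $\fb$ has a greatest element $1$, and $B_1=B(V)$;
\item[(b)] if $b\perp b'$ then $B_b\cap B_{b'}=\varnothing$, and $a\perp b'$ for all $a\le b$;
\item[(c)] if $x\in B_{b_1}\cap\dots\cap B_{b_k}$, then there is a $G_x$-fixed element $b\le b_1,\dots,b_k$ with $x\in B_b$;
\item[(d)] distinct points of $B(V)$ lie in balls $B_b$ and $B_{b'}$ with $b\perp b'$.
\end{enumerate}
\end{defn}

A ball system defines an operad with colours $\fb$, in which there is a unique operation $(b_1,\dots,b_k)\to b$ if all $b_i\le b$ and $b_i\perp b_j$ for $i\neq j$, and none otherwise. Rescaling $B_b$ to $B(V)$ gives an equivariant map to the little disks operad. By Construction~\ref{constr:nerve} we get a map of unital $G$-operads $\cD_\fb\to\bE_V$.

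\begin{propn}\label{propn:balls}
The map $\cD_\fb\to\bE_V$ satisfies the hypotheses of Proposition~\ref{propn:localization}.
\end{propn}
\begin{proof}
The fiber of $\cD_\fb$ over $S$ is the poset of equivariant maps $S\to\fb$. This has a greatest element, which gives (i).

For (ii), fix $f\colon U\to T$ and a colouring $d\colon T\to\fb$. Let $L$ be the poset of equivariant maps $c\colon U\to\fb$ with $c\le df$ and $c(u)\perp c(u')$ for distinct $u,u'$ in the same fiber of $f$. Let $E$ be the space of equivariant families of balls $B_u\subseteq B_{df(u)}$ that are disjoint on each fiber. We must show that $|L|\to E$ is an equivalence.

For $c\in L$, composition with the operation $c\to d$ identifies the contractible space of unary morphisms in $\bE_V$ over $U$ with the subspace $E_c\subseteq E$ of families with $B_u\subseteq B_{c(u)}$. The map in question is thus $\operatorname{hocolim}_{c\in L}E_c\to E$. Taking centres, we may replace $E$ by the space $X$ of equivariant maps $x\colon U\to V$ that are injective on each fiber and satisfy $x(u)\in B_{df(u)}$. Then $E_c$ is replaced by the convex open subset $X_c$ where $x(u)\in B_{c(u)}$.

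Fix $x\in X$. We claim that the poset $\{c\in L:x\in X_c\}$ is cofiltered. Suppose we are given finitely many of its elements, possibly none, and use (d) to choose separating elements for each pair of points of $x$ in the same fiber. For a representative $u$ of each orbit of $U$, use (c) to choose a $G_u$-fixed colour whose ball contains $x(u)$ and which lies below $df(u)$, below the given colours of $u$, and below all those translates of the separating elements whose balls contain $x(u)$. By (b), these choices extend equivariantly to an element of $L$, which is the required lower bound. The result now follows from the Seifert--van Kampen theorem \cite[Theorem A.3.1]{HA}.
\end{proof}

\subsection{Free semiadditive operads}\label{sec:free}

In this subsection we fix a $G$-poset $F$ such that $a\le b$ implies $G_a\le G_b$.

\begin{construction}\label{constr:free}
Let $\cE_F\to\Orb_G$ be the category whose objects are the orbits $O\subseteq F$ and whose morphisms are the equivariant maps $f\colon O\to O'$ with $a\le f(a)$ for all $a\in O$.

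Let $\cD_F^\oplus\to\Span(\xF_G)$ be the $(2,1)$-category whose objects are the equivariant maps $c\colon S\to F$. A morphism $(S,c)\to(T,d)$ is a span $S\xleftarrow{p}U\xrightarrow{q}T$ such that
\begin{equation}\label{eq:transversal}
c(pu)\le d(qu)\qquad\text{and}\qquad G_u=G_{c(pu)}\cap G_{qu}\qquad\text{for all }u\in U.
\end{equation}
These spans are closed under composition. Indeed, let $T\xleftarrow{p'}U'\xrightarrow{q'}R$ be a second one and let $qu=p'u'=t$. Using $G_{u'}\le G_t$ and $G_{c(pu)}\le G_{d(t)}$, we find
\[
G_u\cap G_{u'}=G_{c(pu)}\cap G_{u'}=G_{c(pu)}\cap G_{d(t)}\cap G_{q'u'}=G_{c(pu)}\cap G_{q'u'}.
\]
Pulling back colourings gives cocartesian lifts of backward maps. Since \eqref{eq:transversal} is a condition on each orbit of $U$ separately, $\cD_F^\oplus$ is a semiadditive $G$-operad. Colouring an orbit $O\subseteq F$ by its inclusion defines a functor $\cE_F\to(\cD_F^\oplus)^{\orb}$.
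\end{construction}

\begin{propn}\label{propn:free}
For every semiadditive $G$-operad $\cP$, restriction gives an equivalence
\[
\Map(\cD_F^\oplus,\cP)\xrightarrow{\ \sim\ }\Map_{/\Orb_G}(\cE_F,\cP^{\orb}).
\]
\end{propn}
\begin{proof}
\emph{Step 1: adding restrictions.}
Let $\cG\to\Span(\xF_G)$ be obtained from $\cE_F\to\Span(\xF_G)$ by freely adding cocartesian lifts of inert morphisms. By \cite[Corollary 2.1.5]{BHS}, it is the fiber product of $\cE_F$ with the $\infty$-category of inert arrows, and $\Map_{/\Orb_G}(\cE_F,\cP^{\orb})$ is the space of functors $\cG\to\cP$ over $\Span(\xF_G)$ that preserve these lifts.

Explicitly, an object of $\cG$ is a pair $(O,U)$ with $O\in\cE_F$ and $U$ a finite $G$-set over $O$. A morphism $(O,U)\to(O',U')$ is a morphism $f\colon O\to O'$ in $\cE_F$ together with a map $O\times_{O'}U'\to U$ over $O$. So $\cG\to\cE_F$ is a cartesian fibration with fibers $\cG_O=((\xF_G)_{/O})^{\mathrm{op}}$, and the morphisms in these fibers are the cocartesian lifts of inert morphisms. The functor $\cE_F\to\cD_F^\oplus$ extends to
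\[
\rho\colon\cG\longrightarrow\cD_F^\oplus,\qquad(O,U)\longmapsto(U\to O\subseteq F),
\]
which takes the morphism above to the span $U\leftarrow O\times_{O'}U'\to U'$. Call a functor on $\cG$ \emph{additive} if it preserves finite products on each fiber $\cG_O$.

\emph{Step 2: for every semiadditive $\infty$-category $\cC$, the functor}
\[
\rho^*\colon\Fun^\times(\cD_F^\oplus,\cC)\longrightarrow\Fun^{\mathrm{add}}(\cG,\cC)
\]
\emph{is an equivalence.}
The Yoneda embedding $\cC\to\Fun(\cC^{\mathrm{op}},\CMon)$ is fully faithful and preserves products, where $\CMon$ denotes $\bE_\infty$-monoids in spaces \cite{GGN}. Every object of $\cD_F^\oplus$ is a finite product of objects in the image of $\rho$. It therefore suffices to treat $\cC=\CMon$.

In that case both sides are presentable, with limits and colimits computed pointwise. So $\rho^*$ is conservative, preserves colimits, and has a left adjoint. It remains to show that the unit of this adjunction is an equivalence on a set of generators. As generators we take the functors $P_x$ that corepresent evaluation at $x=(O,Z)$, where $Z$ is an orbit. The left adjoint takes $P_x$ to $\Map_{\cD_F^\oplus}(\rho x,-)$, with the monoid structure given by disjoint union of spans. We must therefore show that the map
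\begin{equation}\label{eq:unit}
P_x(O',U)\longrightarrow\Map_{\cD_F^\oplus}\big(\rho(O,Z),\rho(O',U)\big)
\end{equation}
classified by the identity of $\rho x$ is an equivalence.

Product-preserving functors $\cG_O\to\CMon$ are the same as presheaves on $(\Orb_G)_{/O}$. Among these, evaluation at $Z$ is corepresented by
\[
M(U)=\bigoplus_{U_0\in U/G}\mathrm{Free}\big(\mathrm{Hom}_{/O}(U_0,Z)\big).
\]
Since $\cG\to\cE_F$ is a cartesian fibration, the left Kan extension of $M$ along $\cG_O\to\cG$ is
\[
(O',U)\longmapsto\bigoplus_{f\colon O\to O'}M(O\times_{O'}U).
\]
This functor is additive, so it is $P_x$. The source of \eqref{eq:unit} is thus the free $\bE_\infty$-monoid on the set of triples $(f,U_0,h)$, where $f\colon O\to O'$ is a morphism in $\cE_F$, where $U_0\subseteq O\times_{O'}U$ is an orbit, and where $h\colon U_0\to Z$ is a map over $O$.

The target of \eqref{eq:unit} is the free $\bE_\infty$-monoid on the groupoid of those spans $Z\leftarrow U_0\to U$ satisfying \eqref{eq:transversal} for which $U_0$ is an orbit. The condition on stabilizers says precisely that $U_0\to O\times U$ is injective, so this groupoid is discrete. Pick $(a,u)\in U_0$, and let $b\in O'$ be the image of $u$. The other condition says that $a\le b$. Then $G_a\le G_b$, so there is a unique equivariant $f\colon O\to O'$ with $f(a)=b$. This is a morphism of $\cE_F$, and $U_0\subseteq O\times_{O'}U$. Such spans therefore correspond bijectively to triples $(f,U_0,h)$.

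Finally, the generator $(f,U_0,h)$ is obtained from the canonical point of $P_x(x)$ by restricting along $h$, extending by zero from $U_0$ to $O\times_{O'}U$, and applying the cartesian morphism over $f$. The same operations take the identity of $\rho x$ to the span $Z\leftarrow U_0\to U$. So \eqref{eq:unit} is the free map on this bijection, and hence an equivalence.

\emph{Step 3: conclusion.}
We apply Step 2 to $\cC=\cP$ and to $\cC=\Span(\xF_G)$ and pass to fibers. This shows that $\rho^*$ identifies product-preserving functors $A\colon\cD_F^\oplus\to\cP$ over $\Span(\xF_G)$ with additive functors $\cG\to\cP$ over $\Span(\xF_G)$. On either side, a functor that preserves inert morphisms is among these.

It remains to see that $A$ preserves inert morphisms if $A\rho$ does. Every inert morphism of $\cD_F^\oplus$ is a finite product of inert morphisms whose source is an orbit $(Z,c)$, and such a morphism is the image under $\rho$ of a morphism in the fiber $\cG_{c(Z)}$. Since products of inert morphisms in $\cP$ are inert, this completes the proof.
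\end{proof}

\subsection{Algebras for little disks}\label{sec:proofB}

Call an open ball $B\subseteq B(V)$ \emph{good} if each translate $gB$ is equal to or disjoint from $B$. Let $F$ be the poset of good balls, with $\perp$ given by disjointness. Sufficiently small balls centred at any given point are good, so $F$ is a ball system. Moreover $B\subseteq B'$ implies $G_B\le G_{B'}$, so \S\ref{sec:free} applies to $F$.

\begin{observation}\label{obs:good}
An equivariant family of good balls indexed by $H/K$ is pairwise disjoint if and only if the ball indexed by $eK$ has stabilizer exactly $K$ in $H$. Hence $\cD_F$ is a wide subcategory of $\cD_F^\oplus$, and $\cD_F^{\orb}=(\cD_F^\oplus)^{\orb}$. For the same reason, $\cE_F$ is the slice of $\cD_F^{\orb}$ over the colour $B(V)$.
\end{observation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We first prove the statement on underlying $\infty$-groupoids. Consider the commutative square of restriction maps
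\[
\begin{tikzcd}
\Map(\bE_V,\cP)\arrow{r}\arrow[hook]{d}&\Map_{/\Orb_G}(\Ent(V),\cP^{\orb})\arrow[hook]{d}\\
\Map(\cD_F,\cP)\arrow{r}{\sim}&\Map_{/\Orb_G}(\cE_F,\cP^{\orb}).
\end{tikzcd}
\]
The bottom map is an equivalence by Lemma~\ref{lem:orbits}, Observation~\ref{obs:good} and Proposition~\ref{propn:free}. By Propositions~\ref{propn:localization} and~\ref{propn:balls}, the vertical maps are inclusions of components, in both cases of the maps that invert unary morphisms.

We claim that $A\colon\cD_F\to\cP$ inverts all unary morphisms if and only if $A|_{\cE_F}$ is locally constant. For $f\colon O\to O'$ in $\cE_F$, the morphism $\delta(f)$ in $\cD_F$ is the unary morphism $(O,\mathrm{incl})\to(O,f)$. This gives one direction. Conversely, a unary morphism is a product of morphisms $(Z,c)\to(Z,d)$ with $Z$ an orbit and $c\le d$. Here $d$ factors through a morphism $f\colon c(Z)\to d(Z)$ of $\cE_F$, and our morphism is the restriction of $\delta(f)$ along $Z\to c(Z)$. Since $A$ commutes with products, restrictions and $\delta$, the claim follows.

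A locally constant functor on $\cE_F$ inverts unary morphisms, so it factors through $\Ent(V)$. A functor on $\Ent(V)$ is locally constant if and only if its restriction to $\cE_F$ is, by Proposition~\ref{propn:localization}(2). The top map is therefore the inclusion of the locally constant functors.

For the statement about $\infty$-categories, we apply this to the cotensors
\[
\cP^{[n]}=\Fun([n],\cP)\times_{\Fun([n],\Span(\xF_G))}\Span(\xF_G).
\]
These are $G$-operads with $\Map(\cO,\cP^{[n]})\simeq\Map([n],\Alg_\cO(\cP))$ by \cite[\S5.3]{BHS}. They are semiadditive, and their norms are detected pointwise.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
If $\cD$ is a cocartesian symmetric monoidal $\infty$-category, then symmetric monoidal functors $\cD\to\cC(T)$ lift uniquely to $\CAlg(\cC(T))$, by \cite[Theorem 2.4.3.18 and Proposition 3.2.4.7]{HA}. This applies to all values of $\Env(\bE_{V\oplus\bR^\infty})$. Together with Lemma~\ref{lem:orbits} and Example~\ref{ex:semiadditive}, it gives
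\[
\Map(\bE_{V\oplus\bR^\infty},\cC)\simeq\Map(\bE_{V\oplus\bR^\infty},\CAlg(\cC))\simeq\Map(\bE_V,\CAlg(\cC)).
\]
Replacing $\cC$ by $\Fun([n],\cC)$ gives the same for $\infty$-categories of algebras. Now apply Theorem~\ref{thm:B}.
\end{proof}

\begin{cor}\label{cor:reduced}
If $\cP$ is reduced and semiadditive, then the functor $\Ent$ gives equivalences
\[
\Map(\bE_{V\oplus\bR^\infty},\cP)\xrightarrow{\ \sim\ }\Map(\bE_V,\cP)\xrightarrow{\ \sim\ }\Map_{/\Orb_G}(\Ent(V),\Ent(\cP)).
\]
\end{cor}
\begin{proof}
The first map is an equivalence by Lemma~\ref{lem:orbits}. Every functor to $\cP^{\orb}$ is locally constant, so $\Map(\bE_V,\cP)\simeq\Map_{/\Orb_G}(\Ent(V),\cP^{\orb})$. Now $\Ent(V)$ has a terminal object, which lies over $G/G$, and the fiber of $\cP^{\orb}$ over $G/G$ is contractible. Hence every functor $\Ent(V)\to\cP^{\orb}$ over $\Orb_G$ lifts uniquely to the slice $\Ent(\cP)$.
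\end{proof}

\section{Isovariant homotopy types}\label{sec:isovariant}

In \S\ref{sec:sing} we identify the nerve of $\Ent(V)$ with the isovariant singular complex of $V$. In \S\ref{sec:elmendorf} we show that maps of such singular complexes are isovariant maps, and deduce Theorem~\ref{thm:A}. Throughout, $\Isv_G(Y,Y')$ is the Kan complex whose $p$-simplices are the isovariant maps $\Delta^p\times Y\to Y'$.

\subsection{The isovariant singular complex}\label{sec:sing}

\begin{notation}
Let $\Lambda_G$ be the category of chains $\sigma=(O_0\to\dots\to O_n)$ in $\Orb_G$. A morphism $\tau\to\sigma$ is a simplicial operator $\theta$ together with an isomorphism $\tau\cong\sigma\theta$. Presheaves of spaces on $\Lambda_G$ are the same as simplicial spaces over the complete Segal nerve of $\Orb_G$. So the nerve $N\cK\colon\sigma\mapsto\cK(\sigma)^\simeq$ is a fully faithful functor from $\infty$-categories over $\Orb_G$ to these presheaves.
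\end{notation}

\begin{defn}
For $x\in O_0$, write $x_i$ for its image in $O_i$. The \emph{linking simplex} $\Delta^\sigma$ is the quotient of $O_0\times\Delta^n$ in which $(x,t)\sim(x',t)$ whenever $x_i=x_i'$ for the least $i$ with $t_i>0$. The point $(x,t)$ then has isotropy group $G_{x_i}$, and morphisms of $\Lambda_G$ induce isovariant maps. For a $G$-space $Y$ we define a presheaf on $\Lambda_G$ by
\[
\Sing_G(Y)(\sigma):=\Isv_G(\Delta^\sigma,Y).
\]
\end{defn}

For an $H$-space $Z$, let $CZ$ be its cone, with apex $0$ and points $s\cdot z$ for $s\in[0,1]$. If $O_n=G/H$, then $\Delta^\sigma=G\times_HC\Delta^{\sigma'}$, where $\sigma'$ is the chain of $H$-orbits formed by the fibers of $O_0,\dots,O_{n-1}$ over $eH$. For $n=0$ we interpret $\Delta^{\sigma'}$ as the empty space.

\begin{lemma}\label{lem:cone}
Let $U$ be an invariant open subset of a representation $W$, let $H\le G$, and let $Z$ be a compact metrizable $H$-space. Then the map
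\[
\Isv_G(G\times_HCZ,U)\longrightarrow U^{(H)}\times\Isv_H(Z,W),\qquad f\longmapsto\big(f(0),\,f|_Z-f(0)\big),
\]
is an equivalence.
\end{lemma}
\begin{proof}
We topologize the mapping spaces by the supremum norm. The set $U_{\le H}:=\{u\in U:G_u\le H\}$ is open, and on it the isotropy groups for $G$ and $H$ agree. For $x\in U^{(H)}$, let $r(x)$ be the distance from $x$ to the complement of $U_{\le H}$, or $1$ if that is smaller. Translations and dilations centred at $H$-fixed points preserve $H$-isotropy groups. So the map $p$ in the statement is well defined, and we can define a map $\iota$ in the other direction by
\[
\iota(x,\psi)(s\cdot z)=x+\varepsilon s\,\psi(z),\qquad\varepsilon=r(x)/(1+\|\psi\|).
\]
The composite $p\iota$ only rescales $\psi$, so it is homotopic to the identity.

Call $f$ \emph{small} if its image lies within distance less than $r(x)$ of $x=f(0)$. Precomposing $f$ with $s\cdot z\mapsto\lambda s\cdot z$ makes it small for all sufficiently small $\lambda>0$, and by a partition of unity we can choose such a $\lambda$ continuously in $f$. So the identity is homotopic to a map that lands in the small maps. For small $f$, the Alexander trick
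\begin{equation}\label{eq:alexander}
f_\lambda(s\cdot z)=
\begin{cases}
x+\lambda\big(f((s/\lambda)\cdot z)-x\big),&s<\lambda,\\
x+s\big(f(z)-x\big),&s\ge\lambda,
\end{cases}
\end{equation}
is a homotopy through small isovariant maps from $f_1=f$ to the linear cone $f_0$. Rescaling then joins $f_0$ to $\iota p(f)$. Hence $\iota p$ is also homotopic to the identity.
\end{proof}

\begin{construction}\label{constr:centres}
Let $\Nest_G(\sigma)$ be the space of equivariant families of balls $B_x\subseteq B(V)$, indexed by the points $x$ of all the $O_i$, that are pairwise disjoint for each $i$ and nested along the maps $O_i\to O_{i+1}$. After rescaling, this is the space of lifts of $\sigma^\triangleright$ to $\bE_V^{\orb}$, and the simplicial operators forget or repeat a layer of balls. So $\Nest_G$ is the nerve of $\Ent(V)$.

Writing $z(B)$ for the centre of $B$, such a family determines an equivariant map
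\[
\Delta^\sigma\longrightarrow V,\qquad(x,t)\longmapsto y=\sum_it_i\,z(B_{x_i}).
\]
This map is isovariant. Indeed, let $i$ be least with $t_i>0$ and suppose $gy=y$. Since $y\in B_{x_n}$, disjointness gives $gx_n=x_n$. If $i<n$, then $g$ also fixes the point $(y-t_nz(B_{x_n}))/(1-t_n)$ of $B_{x_{n-1}}$. Continuing in this way we find $gx_i=x_i$. We thus have a map of presheaves $N\Ent(V)\to\Sing_G(V)$.
\end{construction}

\begin{propn}\label{propn:ent}
The map $N\Ent(V)\to\Sing_G(V)$ is an equivalence.
\end{propn}
\begin{proof}
We argue by induction on $n$, for all groups at once. For $O_n=G/H$ we have a square
\[
\begin{tikzcd}
\Nest_G(\sigma)\arrow{r}\arrow{d}&\Sing_G(V)(\sigma)\arrow{d}\\
V^{(H)}\times\Nest_H(\sigma')\arrow{r}&V^{(H)}\times\Sing_H(V)(\sigma'),
\end{tikzcd}
\]
where the second factors are points if $n=0$. The left map records the centre of $B_{eH}$ and the rescaled balls inside it, and it is an equivalence by Construction~\ref{constr:nerve}. The right map is the equivalence of Lemma~\ref{lem:cone}. The square commutes up to the homotopy that rescales by the radius of $B_{eH}$, and the bottom map is an equivalence by induction.
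\end{proof}

\subsection{Maps of isovariant homotopy types}\label{sec:elmendorf}

\begin{propn}\label{propn:elmendorf}
Let $V$ and $W$ be representations and let $U\subseteq W$ be an invariant open subset. Then
\[
\Isv_G(V,U)\longrightarrow\Map(\Sing_GV,\Sing_GU)
\]
is an equivalence.
\end{propn}
\begin{proof}
We use induction on $|G|$. Say that a $G$-space $Y$ is \emph{detected} if the statement holds with $Y$ in place of $V$, for all $W$ and $U$. This property is invariant under isovariant homotopy equivalence. Since $V\to V/V^G$ is such an equivalence, we may assume that $V^G=0$.

\emph{Step 1: induced convex sets.}
Let $H$ be a proper subgroup and $C\subseteq V$ a non-empty convex open $H$-invariant subset. We claim that $G\times_HC$ is detected. Induction of orbits $i\colon\Lambda_H\to\Lambda_G$ is the right fibration classified by $\sigma\mapsto\mathrm{Hom}(O_n,G/H)$. Since $\pi_0\Delta^\sigma=O_n$, we have
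\[
\Sing_G(G\times_HC)\simeq i_!\Sing_H(C),\qquad i^*\Sing_G(U)\simeq\Sing_H(U_{\le H}).
\]
Likewise $\Isv_G(G\times_HC,U)=\Isv_H(C,U_{\le H})$. A dilation about an $H$-fixed point of $C$ shows that $C\to V$ is an $H$-isovariant homotopy equivalence. So the claim follows from the inductive hypothesis for $H$.

\emph{Step 2: gluing.}
Let $Y_1,Y_2\subseteq V$ be invariant open subsets. If $Y_1$, $Y_2$ and $Y_1\cap Y_2$ are detected, then so is $Y_1\cup Y_2$. Indeed, an invariant partition of unity shows that the double mapping cylinder is isovariantly homotopy equivalent to $Y_1\cup Y_2$, so $\Isv_G(-,U)$ takes the square of inclusions to a pullback. On the other hand, Lemma~\ref{lem:cone} gives $\Sing_G(Y)(\sigma)\simeq Y^{(H)}\times\Sing_H(V)(\sigma')$, naturally in the open set $Y\subseteq V$. So $\Sing_G$ takes this square to a pushout.

Now consider finite disjoint unions of open subsets of $V$ of the form $G\cdot C\cong G\times_HC$, with $H$ and $C$ as in Step 1. These are detected, and they are closed under intersection. By induction on the number of sets, every finite union of them is detected. The space $V\smallsetminus0$ is such a union, since finitely many cones on small spherical caps cover it. Hence the unit sphere $Z=S(V)$ is detected.

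\emph{Step 3: the cone point.}
It remains to show that $CZ\simeq V$ is detected. Let $X=\Sing_G(Z)$, and let $X^\triangleright$ be the join of this simplicial space with a point lying over the terminal object $G/G$. Taking linear cones defines a map $X^\triangleright\to\Sing_G(CZ)$. It is an equivalence on chains that do not contain $G/G$, because $Z\to CZ\smallsetminus0$ is an isovariant homotopy equivalence. It is then an equivalence on all chains, by Lemma~\ref{lem:cone} for $H=G$ and induction on the number of copies of $G/G$.

By the adjunction between joins and slices, a map $X^\triangleright\to\Sing_G(U)$ is a point $u\in U^G$ together with a map from $X$ to the fiber over $u$ of the presheaf $\sigma\mapsto\Sing_G(U)(\sigma^\triangleright)$. Lemma~\ref{lem:cone} identifies this presheaf with $U^G\times\Sing_G(W)$. We obtain a commutative square
\[
\begin{tikzcd}
\Isv_G(CZ,U)\arrow{r}\arrow{d}{\sim}&\Map(X^\triangleright,\Sing_GU)\arrow{d}{\sim}\\
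U^G\times\Isv_G(Z,W)\arrow{r}&U^G\times\Map(X,\Sing_GW),
\end{tikzcd}
\]
in which the left map is again that of Lemma~\ref{lem:cone}. The bottom map is an equivalence since $Z$ is detected, and hence so is the top map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The operads $\bE_{W\oplus\bR^\infty}$ are reduced and semiadditive, and $\Ent(\bE_{W\oplus\bR^\infty})\simeq\Ent(W)$. By Corollary~\ref{cor:reduced}, the first two mapping spaces in the theorem agree, and $N\Ent$ is fully faithful on the full subcategory of $\Opd$ spanned by these operads. By Proposition~\ref{propn:elmendorf}, the functor $\Sing_G$ is fully faithful on the $\infty$-category of representations and isovariant maps. By Proposition~\ref{propn:ent}, the two functors take $\bE_{V\oplus\bR^\infty}$ and $V$ to equivalent presheaves on $\Lambda_G$. They therefore identify their sources.
\end{proof}

\section{Applications}\label{sec:applications}

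In \S\ref{sec:finite} we descend from $\bR^\infty$ to finitely many trivial summands. We make the universal property explicit for free actions and reflection groups in \S\ref{sec:examples}, and we give the dihedral example in \S\ref{sec:dihedral}.

\subsection{Maps of finite-dimensional operads}\label{sec:finite}

\begin{propn}\label{propn:injective}
Let $f\colon V\to W$ be an injective continuous equivariant map. Then there is a map $\phi\colon\bE_V\to\bE_W$ such that $N\Ent(\phi)$ is homotopic to $\Sing_G(f)$.
\end{propn}
\begin{proof}
After a radial rescaling we may assume that $f$ takes values in $B(W)$. Let $\fb$ be the poset of pairs of open balls $B\subseteq B(V)$ and $B'\subseteq B(W)$ with $f(B)\subseteq B'$. Two pairs are related by $\perp$ if they are disjoint in both $V$ and $W$. This is a ball system for $V$: condition (c) holds since $f$ is continuous and equivariant, and (d) holds since $f$ is injective.

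The balls $B'$ define a map $\cD_\fb\to\bE_W$, which inverts unary morphisms because $\bE_W$ is reduced. By Propositions~\ref{propn:localization} and~\ref{propn:balls}, it factors through a map $\phi\colon\bE_V\to\bE_W$.

Let $\cK=(\cD_\fb^{\orb})_{/1}$. Construction~\ref{constr:centres} gives maps $z\colon N\cK\to\Sing_G(V)$ and $z'\colon N\cK\to\Sing_G(W)$, using the balls $B$ and $B'$ respectively. Since $\cK\to\Ent(V)$ is a localization, it suffices to show that $fz$ is homotopic to $z'$.

Define a presheaf $Y\to N\cK$ as follows. Its fiber over a nested family $(B_x,B'_x)$ is the space of isovariant maps $\Delta^\sigma\to W$ that send $(x,t)$ into $B'_{x_i}$ whenever $t_j=0$ for all $j>i$. These fibers are contractible. To see this, note that restriction to the face opposite the last vertex is a homotopy equivalence, by the Alexander trick \eqref{eq:alexander} about the centres of the largest balls $B'_x$, and use induction on $n$. So $Y\to N\cK$ is an equivalence. Both $fz$ and $z'$ are composites of a section of this map with the projection $Y\to\Sing_G(W)$, and hence they are homotopic.
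\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Part (1) is Proposition~\ref{propn:injective}.

For (2), let $d=\dim V$. The orbit space $S(V)/G$ is a compact polyhedron of dimension $d-1$, so it embeds in $S^{2d-1}$. Taking cones gives an invariant continuous map $q\colon V\to\bR^{2d}\subseteq\bR^N$ that separates orbits. By Theorem~\ref{thm:A}, a map $\bE_V\to\bE_{W\oplus\bR^\infty}$ corresponds to an isovariant map $f\colon V\to W$. The map $(f,q)\colon V\to W\oplus\bR^N$ is injective: if $x$ and $y$ have the same image, then $y=gx$ for some $g\in G_{f(x)}=G_x$. It is also isovariantly homotopic to $(f,0)$. So Proposition~\ref{propn:injective} gives the required factorization.

For (3), a map $\bE_V\to\bE_W$ gives a map to $\bE_{W\oplus\bR^\infty}$, and hence an isovariant map $V\to W$; this needs no hypothesis on $W^G$. Conversely, write $W=W'\oplus\bR^N$ with $N=\dim W^G$. An isovariant map $V\to W$ projects to an isovariant map $V\to W'$, and we apply Theorem~\ref{thm:A} and (2).
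\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:E}]
An isovariant map $V\to W$ restricts to an $H/K$-isovariant map $V^K\to W^K$. Wasserman's theorem \cite{Wasserman} says that if $Q$ is solvable and there is a $Q$-isovariant map of representations $V'\to W'$, then $\dim V'-\dim V'^Q\le\dim W'-\dim W'^Q$. This gives the inequalities. Nagasaki \cite{Nagasaki} proved that for an abelian $p$-group these inequalities, for all $K\le H$, imply the existence of an isovariant map $V\to W$. Now apply Theorem~\ref{thm:D}(3).
\end{proof}

\begin{ex}
Let $\lambda$ be the standard character of the cyclic group of order $pq$, where $p$ and $q$ are distinct primes. The map $z\mapsto(z^p,z^q)$ is an equivariant injection $\lambda\to\lambda^p\oplus\lambda^q$. Every $\bE_{\lambda^p\oplus\lambda^q}$-algebra is therefore an $\bE_\lambda$-algebra, although there is no non-zero equivariant linear map between these representations.
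\end{ex}

\subsection{Free actions and reflection groups}\label{sec:examples}

\begin{ex}
Suppose that $G\ne e$ acts freely on $S(V)$. Then $\Ent(V)$ is obtained from the $\infty$-groupoid $S(V)/G$, lying over $G/e$, by adding a terminal object. Let $\cP$ be reduced and semiadditive, and let $\cP(G/e)$ be its $G$-space of operations over $G/e\to G/G$. Corollary~\ref{cor:reduced} becomes
\[
\Map(\bE_V,\cP)\simeq\Map_G\big(S(V),\cP(G/e)\big).
\]
\end{ex}

\begin{cor}\label{cor:reflection}
Let $G\le O(V)$ be a finite reflection group with simple reflections $\Sigma$, and let $G_I$ be the subgroup generated by $I\subseteq\Sigma$. Then $\Ent(V)$ is equivalent to the poset of subsets of $\Sigma$, mapping to $\Orb_G$ by $I\mapsto G/G_I$. An $\bE_{V\oplus\bR^\infty}$-algebra in $\cC$ is therefore the same as a family of commutative algebras $A_I$ in $\cC(G/G_I)$ together with a commutative cube of norms $N_{G_I}^{G_J}A_I\to A_J$.
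\end{cor}
\begin{proof}
Let $F$ be the poset of open faces of the reflection arrangement, with $a\le b$ if $b$ lies in the closure of $a$. A closed chamber is a strict fundamental domain, and its faces have stabilizers $G_I$. So $\cE_F$ is the poset of subsets of $\Sigma$. Choosing a point in each face, equivariantly, and taking affine simplices gives a map $N\cE_F\to\Sing_G(V)$.

For $\sigma=(G/K_0\to\dots\to G/K_n)$ with $K_0\le\dots\le K_n\le K_{n+1}=G$, iterating Lemma~\ref{lem:cone} gives
\[
\Sing_G(V)(\sigma)\simeq\prod_{i=0}^nV_{K_{i+1}}^{(K_i)}.
\]
Stabilizers of points are reflection groups. So if this product is non-empty, its $i$th factor is a disjoint union of faces of the arrangement of $K_{i+1}$. If $b\in F$ has stabilizer $K_{i+1}$, then the faces of that arrangement correspond to the elements $a\le b$ of $F$. Hence the components of $\Sing_G(V)(\sigma)$ are contractible and correspond bijectively to the lifts of $\sigma$ to $\cE_F$. Now apply Proposition~\ref{propn:ent} and Corollary~\ref{cor:C}.
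\end{proof}

\subsection{Little disks are not determined by the sphere}\label{sec:dihedral}

Let $G$ be the dihedral group of order $10$, generated by a rotation $r$ and a reflection $s$, and let $\zeta=e^{2\pi i/5}$. Let $V$ and $W$ both be $\bC^2$, with $s$ acting by complex conjugation. We let $r$ act by multiplication with $\zeta$ on $V$ and with $\zeta^2$ on $W$. Both actions preserve the complex orientation. The non-trivial isotropy groups on the unit spheres are the five subgroups of order $2$, each of which fixes a circle.

\begin{propn}
The spheres $S(V)$ and $S(W)$ are $G$-homotopy equivalent, and so $S^V\simeq S^W$. However, $\bE_{V\oplus\bR^m}$ and $\bE_{W\oplus\bR^n}$ are not equivalent for any $0\le m,n\le\infty$.
\end{propn}
\begin{proof}
The map $(z_1,z_2)\mapsto(\bar z_1^3,\bar z_2^3)$ induces an equivariant map $S(V)\to S(W)$ of degree $9$, which has degree $1$ on the circle fixed by $s$. Modifying it on a free orbit of small disks changes the degree by any multiple of $10$, so we can make the degree $-1$. The resulting map is an equivalence on all fixed point spaces, and hence a $G$-homotopy equivalence.

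An equivalence of the operads would give $\Ent(V)\simeq\Ent(W)$ over $\Orb_G$. By Propositions~\ref{propn:ent} and~\ref{propn:elmendorf}, we would get an isovariant homotopy equivalence $V\to W$, and so an isovariant map $f\colon S(V)\to S(W)$ of degree $d=\pm1$. All maps between these spheres that commute with $r$ have the same degree modulo $5$, so $d\equiv9$ and $d=-1$.

Let $C\subseteq S(V)$ and $C'\subseteq S(W)$ be the circles of real points, with the same orientation, and let $e$ be the degree of $f\colon C\to C'$. Then $f\colon rC\to rC'$ also has degree $e$. Since $f$ is isovariant, $f^{-1}(rC')=rC$. By naturality of Alexander duality, the map
\[
H_1(S(V)\smallsetminus rC)\longrightarrow H_1(S(W)\smallsetminus rC')
\]
takes the meridian to $k$ times the meridian, where $ek=d$.

For non-real $\omega\in\bC$, the basis $(e_1,e_2,\omega e_1,\omega e_2)$ of $\bC^2$ has determinant $-(\operatorname{Im}\omega)^2$ with respect to the standard real basis $(e_1,ie_1,e_2,ie_2)$. Its sign does not depend on $\omega$. So the linking numbers of $C$ with $rC$ and of $C'$ with $rC'$ are equal, and both are $\pm1$. Since $f_*[C]=e[C']$, it follows that $k=e$. Thus $d=e^2\ge0$, which is a contradiction.
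\end{proof}

\begin{thebibliography}{BHS22}

\bibitem[Ait26]{Aitken} E.~Aitken, \emph{Equivariant linear isometries and infinite little discs operads via transfer systems}, arXiv:2601.15800.

\bibitem[ACP26]{ACP} K.~Arakawa, V.~Carmona and F.~Pratali, \emph{Relative dendroidal Rezk nerve and applications}, arXiv:2606.11895.

\bibitem[BHS22]{BHS} S.~Barkan, R.~Haugseng and J.~Steinebrunner, \emph{Envelopes for algebraic patterns}, arXiv:2208.07183.

\bibitem[BH15]{BH} A.~J.~Blumberg and M.~A.~Hill, \emph{Operadic multiplications in equivariant spectra, norms, and transfers}, Adv. Math. \textbf{285} (2015), 658--708.

\bibitem[BW18]{BW} P.~Boavida de Brito and M.~Weiss, \emph{Spaces of smooth embeddings and configuration categories}, J. Topol. \textbf{11} (2018), 65--143.

\bibitem[Bon19]{Bonventre} P.~Bonventre, \emph{The genuine operadic nerve}, arXiv:1904.01465.

\bibitem[GGN15]{GGN} D.~Gepner, M.~Groth and T.~Nikolaus, \emph{Universality of multiplicative infinite loop space machines}, Algebr. Geom. Topol. \textbf{15} (2015), 3107--3153.

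\bibitem[GM17]{GM} B.~J.~Guillou and J.~P.~May, \emph{Equivariant iterated loop space theory and permutative $G$-categories}, Algebr. Geom. Topol. \textbf{17} (2017), 3259--3339.

\bibitem[Hor19]{Horev} A.~Horev, \emph{Genuine equivariant factorization homology}, arXiv:1910.07226.

\bibitem[KY21]{KY} I.~Klang and S.~Yeakel, \emph{Isovariant homotopy theory and fixed point invariants}, arXiv:2110.07853.

\bibitem[HA]{HA} J.~Lurie, \emph{Higher Algebra}, September 2017.

\bibitem[MG19]{MG} A.~Mazel-Gee, \emph{The universality of the Rezk nerve}, Algebr. Geom. Topol. \textbf{19} (2019), 3217--3260.

\bibitem[Nag06]{Nagasaki} I.~Nagasaki, \emph{The converse of isovariant Borsuk--Ulam results for some abelian groups}, Osaka J. Math. \textbf{43} (2006), 689--710.

\bibitem[NS22]{NS} D.~Nardin and J.~Shah, \emph{Parametrized and equivariant higher algebra}, arXiv:2203.00072.

\bibitem[Rub19]{Rubin} J.~Rubin, \emph{Detecting Steiner and linear isometries operads}, arXiv:1903.08723.

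\bibitem[Ste25a]{Stewart1} N.~Stewart, \emph{Equivariant operads, symmetric sequences, and Boardman--Vogt tensor products}, arXiv:2501.02129.

\bibitem[Ste25b]{Stewart2} N.~Stewart, \emph{On tensor products with equivariant commutative operads}, arXiv:2504.02143.

\bibitem[Was91]{Wasserman} A.~G.~Wasserman, \emph{Isovariant maps and the Borsuk--Ulam theorem}, Topology Appl. \textbf{38} (1991), 155--161.

\bibitem[Yea19]{Yeakel} S.~Yeakel, \emph{An isovariant Elmendorf's theorem}, arXiv:1907.12135.

\end{thebibliography}

\end{document}
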